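\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\Ve}{\mathbb{V}}
\newcommand{\hess}{\mathrm{Hess}\,}
\newcommand{\grad}{\mathrm{grad}\,}
\newcommand{\spa}{\mathrm{span}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\va{\varphi}
\def\proof{\noindent{\it Proof: }}
\def\qed{\unskip\nobreak\hskip5pt\hbox{\vrule width4pt height6pt depth1.5pt}\par\medskip}

\begin{document}

\title{Isometric immersions of ovaloids\\ in the critical codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} {\small We study isometric immersions of an ovaloid $M^n\subset\R^{n+1}$ into $\R^{2n-1}$. This is the first ambient dimension in which the Gauss equation no longer ties them to the given embedding. We prove that such an immersion stretches no chord, and that it is the restriction of a unique $C^1$ isometric immersion of the convex body bounded by $M^n$. For $n=2$ this is Cohn-Vossen's rigidity theorem. For the round sphere it carries Moore's extension theorem from codimension $n-2$ to codimension $n-1$, which we show to be optimal. The chord inequality holds in all space forms, and it has a counterpart for conformal immersions of compact Kleinian $n$-manifolds into $\R^{2n-2}$.}

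\section{Introduction}

Among the oldest global results of surface theory are the theorem of Liebmann, that the round sphere is rigid in $\R^3$, and its extension by Cohn-Vossen \cite{cv} to all ovaloids. Rigidity is lost as soon as the codimension is raised, for a simple reason. If an ovaloid $M^n\subset\R^{n+1}$ bounds the convex body $K$, then $K$ is flat and has many isometric immersions into $\R^N$ for $N\geq n+2$. Each of them restricts to an isometric immersion of $M^n$, called a {\em composition\/}. The natural form of rigidity in higher codimension is therefore the assertion that there are no other isometric immersions.

This question has been studied mostly for the unit sphere $\Sf^n$. O'Neill \cite{on} and Moore \cite{mo1} showed that for $N\leq 2n-2$ every point of an isometric immersion $\Sf^n\to\R^N$ is a {\em weak umbilic\/}, that is, the shape operator in some unit normal direction is the identity. After work of Erbacher, Henke and Whitt in codimension two, Dajczer and Tojeiro \cite{dt} proved in the same range that, under regularity assumptions, the immersion is locally a composition. They also treated more general hypersurfaces, and we refer to their paper for the early history. Moore \cite{mo3} then proved that for $N\leq 2n-2$ the immersion extends isometrically to the whole ball, with a loss of smoothness. Related extension theorems for compact submanifolds are due to Florit and Guimar\~aes \cite{fg}; for hypersurfaces they also require $N\leq 2n-2$.

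All these results start from an algebraic consequence of the Gauss equation that fails for $N=2n-1$. In that dimension, open pieces of $\Sf^n$ have isometric immersions with no weak umbilics at all (cf.\ \cite{mo1}). They are the higher dimensional analogues of the nonumbilical surfaces of constant positive curvature in $\R^3$. Thus one is led to the following problem:\vspace{1ex}

{\em Is every isometric immersion of $\Sf^n$, or of any ovaloid $M^n\subset\R^{n+1}$, into $\R^{2n-1}$ a composition? In other words, do the theorems of Liebmann and Cohn-Vossen hold in all dimensions?}\vspace{1ex}

The closest published result that we know of is Moore's theorem \cite{mo4} that a compact $n$-manifold of constant positive curvature in $\R^{2n-1}$ is simply connected. It determines the manifold, but not the immersion.

In this article we answer the question affirmatively, with no assumption on the ovaloid or on the immersion. We show that every isometric immersion $f\colon M^n\to\R^{2n-1}$ satisfies
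$$
|f(p)-f(q)|\leq |p-q|\quad\mbox{for all }p,q\in M^n,
$$
and we deduce that $f$ is the restriction of a unique $C^1$ isometric immersion of $K$. The precise statements are Theorems \ref{thm:chord} and \ref{thm:ext}. One cannot ask for a smooth extension, by an example of Henke (see \cite{dt}). Both conclusions are false in $\R^{2n}$, already for the round sphere.

Our argument resembles the method by which Tojeiro \cite{to} classified isothermic submanifolds. There an immersion is replaced by its isometric lift $F$ to the light cone of Minkowski space. A pointwise property of the second fundamental form of $F$ is turned into a statement on inner products taken at two different points, and the Lorentzian signature does the rest. We borrow this lift to treat conformal immersions, and our argument has inequalities in place of orthogonality relations. The pointwise property comes from a lemma of Otsuki \cite{ot}, the two-point quantity is $\<F(p),F(q)\>$, and we pass from one to the other by the maximum principle.

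Two further ideas are borrowed. Comparing distance functions on isometric convex surfaces in $\R^3$ is classical (see Aleksandrov and Sen'kin \cite{as}). Extremizing the quotient of a two-point function and the height over a tangent hyperplane is familiar from the work of Andrews \cite{an} and Brendle \cite{br}.

The paper is organized as follows. Section 2 contains the algebraic facts we need, and Section 3 the computations in the light cone. In Section 4 we prove the chord inequality in every space form and derive the higher dimensional Liebmann theorem. The extension to the convex body is constructed in Section 5. In Section 6 we show that neither compactness nor the bound on the codimension can be dropped. In the last section we apply the same method to conformal immersions. We show that, for compact Kleinian manifolds, Moore's theorem \cite{mo2} on conformally flat submanifolds of codimension at most $n-3$ remains true in codimension $n-2$.

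\section{Preliminaries}

Manifolds are connected, and maps are $C^\infty$ unless otherwise stated. We write $\Q_c^N$ for the complete simply connected space form of curvature $c$ and $d$ for its distance. The second fundamental form of an immersion $f$ is denoted by $\a_f$.

An {\em ovaloid\/} is a compact hypersurface $M^n\subset\Q_c^{n+1}$, $n\geq2$, with definite second fundamental form. By the theorems of Hadamard and of do Carmo and Warner \cite{cw}, it bounds a convex body $K$, and each totally geodesic tangent hypersurface meets $K$ only at the point of tangency. We denote by $\nu$ the outward unit normal and write the second fundamental form as $-B\nu$, so that $B$ is positive definite. For an isometric immersion $f\colon M^n\to\Q_c^N$, the two Gauss equations give
\begin{equation}\label{eq:gauss}
\begin{split}
\<\a_f(X,Y),\a_f(Z,T)\>&-\<\a_f(X,T),\a_f(Z,Y)\>\\
&=B(X,Y)B(Z,T)-B(X,T)B(Z,Y).
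\end{split}
\end{equation}

A symmetric bilinear map $\beta\colon V\times V\to W$ into a space with a possibly indefinite inner product is {\em flat\/} if $\<\beta(X,Y),\beta(Z,T)\>$ is symmetric in its four arguments. The first lemma below is a form of Otsuki's lemma \cite{ot}, and the second belongs to Moore's theory of flat bilinear forms \cite{mo1}. We include short proofs.

\begin{lemma}\label{le:otsuki}
Let $\a\colon V\times V\to U$ be a symmetric bilinear map into a Euclidean space with $\dim U<\dim V$. Let $B$ be a positive definite symmetric form on $V$ such that
$$
\<\a(X,X),\a(Y,Y)\>-|\a(X,Y)|^2\leq B(X,X)B(Y,Y)\quad\mbox{for all }X,Y\in V.
$$
Then $|\a(X,X)|\leq B(X,X)$ for some $X\neq0$. If $\a$ is flat, then $\a(X,X)=0$ for some $X\neq 0$.
\end{lemma}
\proof Let $\mu$ be the minimum of $|\a(Z,Z)|^2$ subject to $B(Z,Z)=1$, attained at $X$. We may assume that $\mu>0$. Since $\dim U<\dim V$, there is $Y$ with $B(Y,Y)=1$ and $\a(X,Y)=0$. For all $s\in\R$ we have
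$$
|\a(X,X)+s^2\a(Y,Y)|^2\geq\mu\,(1+2sB(X,Y)+s^2)^2,
$$
with equality at $s=0$. The terms of first order give $B(X,Y)=0$, and those of second order give $\mu\leq\<\a(X,X),\a(Y,Y)\>$. The right-hand side is at most $1$, and it vanishes if $\a$ is flat.\qed

\begin{lemma}\label{le:flat}
Let $\beta\colon V\times V\to W$ be flat, where $W$ is Lorentzian and $2\leq m=\dim W\leq n=\dim V$. Assume that $B=\<\beta,e\>$ is positive definite for some unit time-like vector $e$. Then:
\begin{itemize}
\item[{\em (i)}] There is $X\neq0$ such that $\<\beta(X,X),\beta(X,X)\>\leq0$.
\item[{\em (ii)}] If $\<\beta(X,X),\beta(X,X)\>\geq0$ for all $X$, then there exist a light-like vector $\ell$ with $\<\beta,\ell\>=0$ and a subspace $\Delta\subset V$ with $\dim\Delta\geq n-m+2$ such that $\beta(X,Y)=B(X,Y)\ell$ for all $X\in\Delta$ and $Y\in V$.
\end{itemize}
\end{lemma}
\proof Write $\beta=\a-Be$, where $\a$ takes values in $e^\perp$. Lemma \ref{le:otsuki} applies to $\a$ and $B$, and gives $(i)$.

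Under the assumption in $(ii)$, part $(i)$ provides $X_0$ with $B(X_0,X_0)=1$ such that $\ell=\beta(X_0,X_0)$ is light-like. Note that $\<\ell,e\>=1$. Since $X_0$ minimizes $\<\beta(X,X),\beta(X,X)\>$, we have $\beta(X_0,Y)\in\ell^\perp$ for all $Y$. The inner product is positive semi-definite on $\ell^\perp$, so the form $P=\<\beta,\ell\>$ satisfies
$$
P(Y,Y)=\<\beta(X_0,Y),\beta(X_0,Y)\>\geq0.
$$
Let $E$ be the kernel of $P$ and $r=n-\dim E$ its rank. Then $X_0\in E$.

For $X\in E$ and $Y\in V$, let $\gamma(X,Y)$ be the class of $\beta(X,Y)$ in the Euclidean space $\ell^\perp/\R\ell$, which has dimension $m-2$. Set
$$
S=\spa\,\gamma(E,E),\qquad \Delta=\{X\in E:\gamma(X,E)=0\},\qquad k=\dim\Delta.
$$
The restriction of $\gamma$ to $E\times E$ is flat. Hence every $X\in E$ with $\gamma(X,X)=0$ lies in $\Delta$. In particular $X_0\in\Delta$, so $k\geq1$. Moreover, Lemma \ref{le:otsuki}, applied on a complement of $\Delta$ in $E$, gives $\dim S\geq n-r-k$.

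For $X\in\Delta$ and $Z\in E$ the vector $\beta(X,Z)$ is a multiple of $\ell$, hence equal to $B(X,Z)\ell$. Therefore, for $X,X'\in\Delta$, $Z,Z'\in E$ and $Y,Y'\in V$, flatness yields
\begin{align*}
\<\gamma(X,Y),\gamma(Z,Z')\>&=B(X,Z)P(Y,Z')=0,\\
\<\gamma(X,Y),\gamma(X',Y')\>&=B(X,X')P(Y,Y').
\end{align*}
Thus $\gamma(\Delta,V)$ spans a subspace of dimension $kr$ orthogonal to $S$, and
$$
n-2\geq m-2\geq n-r-k+kr=n-1+(k-1)(r-1).
$$
This forces $r=0$, and then $k\geq n-m+2$.\qed

\section{Space forms in the light cone}

Let $\Les^{N+2}$ be Minkowski space and $\Ve^{N+1}$ the future half of its light cone. Two future-pointing vectors that are time-like or light-like have nonpositive inner product. For $w\neq 0$ with $\<w,w\>=-c$, the section $\{x\in\Ve^{N+1}:\<x,w\>=1\}$, if nonempty, is a model of $\Q_c^N$. For $c=0$ it is parameterized isometrically by
$$
\Psi(x)=p_0+x-\tfrac12|x|^2w,\qquad x\in\R^N=\{p_0,w\}^\perp,
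$$
where $p_0$ is any of its points.

In this model $-\<x,y\>$ is a strictly increasing function of $d=d(x,y)$. It equals $d^2/2$ if $c=0$ and $(1-\cos(\sqrt c\,d))/c$ otherwise. The totally geodesic hypersurface through $x$ with unit normal $\nu\in T_x\Q_c^N=\{x,w\}^\perp$ is the zero set of $\<\,\cdot\,,\nu\>$, and this function is positive on the side to which $\nu$ points.

Given an isometric immersion $f\colon M^n\to\Q_c^N$, we write $F$ for the same map regarded as an isometric immersion into $\Les^{N+2}$. Its normal bundle is $T_f^\perp M\oplus\spa\{F,w\}$, and
\begin{equation}\label{eq:sff}
\a_F(X,Y)=\a_f(X,Y)-\<X,Y\>(w+cF).
\end{equation}
For $a\in\Les^{N+2}$, set $u=\<F,a\>$ and let $a^\perp$ be the component of $a$ in $T_f^\perp M$. The component of $a$ in $\spa\{F,w\}$ is $uw+(\<a,w\>+cu)F$. Hence
\begin{equation}\label{eq:u}
\begin{split}
\<a,a\>&=|\grad u|^2+|a^\perp|^2+2u\<a,w\>+cu^2,\\
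\hess u&=\<\a_f,a^\perp\>-(\<a,w\>+cu)\<\;,\;\>.
\end{split}
\end{equation}

A conformal immersion $f\colon M^n\to\R^N$, with $|df(X)|=\va|X|$, also has an isometric lift to the light cone, namely $F=\va^{-1}\Psi\circ f$. By Lemma 4 of \cite{to}, the normal bundle of $F$ is the orthogonal sum of $d\Psi(T_f^\perp M)$ and a Lorentzian plane bundle containing $F$, and the component of $\a_F$ in the first summand is $\va^{-1}d\Psi(\a_f)$.

In both situations, short chords are controlled by the second fundamental form of the lift.

\begin{lemma}\label{le:taylor}
Let $F\colon M^n\to\Ve^{N+1}\subset\Les^{N+2}$ be an isometric immersion and let $q\in M^n$. Then, uniformly in the unit vector $X\in T_qM$,
$$
-\<F(\exp_q sX),F(q)\>=\frac{s^2}{2}-\frac{s^4}{24}\<\a_F(X,X),\a_F(X,X)\>+O(s^5).
$$
\end{lemma}
\proof The curve $\sigma(s)=F(\exp_qsX)$ has unit speed, so $\<\sigma',\sigma''\>=0$ and $\<\sigma',\sigma'''\>=-\<\sigma'',\sigma''\>$. Moreover, $\sigma''(0)=\a_F(X,X)$. The left-hand side equals $\frac12\<\sigma(s)-\sigma(0),\sigma(s)-\sigma(0)\>$, and Taylor's formula gives the result.\qed

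For the rest of this section, $M^n\subset\Q_c^{n+1}$ is an ovaloid. We realize $\Q_c^{n+1}$ in a subspace $\Les^{n+3}\subset\Les^{N+2}$ containing $w$, and we denote by $G\colon M^n\to\Les^{n+3}$ the position vector.

\begin{lemma}\label{le:support}
For distinct $p,q\in M^n$ we have $\<G(p),\nu(q)\><0$ and $\<\nu(p),\nu(q)\>\leq1$.
\end{lemma}
\proof The first inequality expresses strict convexity. If $s=\<\nu(p),\nu(q)\>>1$, then $\tau=\nu(q)-s\nu(p)$ is time-like, so $\<\,\cdot\,,\tau\>$ has constant sign on the future light cone. But the first inequality gives $\<G(p),\tau\><0<\<G(q),\tau\>$.\qed

The next lemma compares linear functions of the two lifts at a point where they touch.

\begin{lemma}\label{le:touch}
Let $f\colon M^n\to\Q_c^N$, $n<N\leq2n-1$, be an isometric immersion. Let $a\in\Les^{N+2}$ and $b\in\Les^{n+3}$ satisfy $\<a,w\>=\<b,w\>$. Assume that $\psi=\<G,b\>-\<F,a\>$ is nonpositive and vanishes at $p$, and set $h=-\<b,\nu(p)\>$. Then, at $p$,
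$$
h^2-|a^\perp|^2=\<b,b\>-\<a,a\>,\qquad \hess\psi=hB-\<\a_f,a^\perp\>,\qquad h\leq|a^\perp|.
$$
\end{lemma}
\proof The functions $\<G,b\>$ and $\<F,a\>$ have the same value and the same gradient at $p$. Subtracting the formulas (\ref{eq:u}) for $F$ from those for $G$ gives the two equalities. By (\ref{eq:gauss}) and Lemma \ref{le:otsuki}, there is a nonzero $X\in T_pM$ with $|\a_f(X,X)|\leq B(X,X)$. Then
$$
0\geq\hess\psi(X,X)\geq(h-|a^\perp|)B(X,X),
$$
and the inequality follows.\qed

\section{Isometric immersions of ovaloids}

We can now prove the first of our two main results.

\begin{theorem}\label{thm:chord}
Let $M^n\subset\Q_c^{n+1}$ be an ovaloid and let $f\colon M^n\to\Q_c^N$, $n<N\leq2n-1$, be an isometric immersion. Then
$$
d(f(p),f(q))\leq d(p,q)\quad\mbox{for all }p,q\in M^n,
$$
where the distances are those of $\Q_c^N$ and $\Q_c^{n+1}$.
\end{theorem}
\proof Fix $q\in M^n$ and define functions on $M^n$ by
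$$
D=\<G,G(q)\>-\<F,F(q)\>,\qquad H=-\<G,\nu(q)\>.
$$
We must show that $D\leq0$. By Lemma \ref{le:support}, $H$ is positive away from $q$. At $q$ it vanishes together with its gradient, and its Hessian is $B$. By Lemma \ref{le:taylor}, $D=O(s^4)$ at distance $s$ from $q$. Hence $D/H$ extends continuously to $M^n$ with value $0$ at $q$.

Suppose that $D$ is positive somewhere. Then $D/H$ attains a maximum $t>0$ at a point $p\neq q$. The function $\psi=D-tH$ is nonpositive and vanishes at $p$. It has the form required in Lemma \ref{le:touch}, with
$$
a=F(q),\qquad b=G(q)+t\nu(q).
$$
Here $\<a,w\>=\<b,w\>=1$, $\<a,a\>=0$ and $\<b,b\>=t^2$. We obtain
$$
h^2=|a^\perp|^2+t^2\qquad\mbox{and}\qquad h\leq|a^\perp|,
$$
which together imply $h\leq-t$. On the other hand, Lemma \ref{le:support} gives
$$
h=-\<G(q),\nu(p)\>-t\<\nu(q),\nu(p)\>>-t.
$$
This is a contradiction.\qed

The infinitesimal form of the theorem says that $\a_f$ splits at every point as it does for a composition.

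\begin{corollary}\label{cor:zeta}
Under the assumptions of Theorem \ref{thm:chord}, at each $p\in M^n$ there exist a unit vector $\zeta(p)\in T_f^\perp M$ and a subspace $\Delta(p)\subset T_pM$ of dimension at least $2n-N+1$ such that
$$
\<\a_f,\zeta\>=B\qquad\mbox{and}\qquad\a_f(X,Y)=B(X,Y)\zeta\quad\mbox{for }X\in\Delta(p),\ Y\in T_pM.
$$
Moreover, $\zeta(p)$ is the only unit normal vector $\zeta'$ at $p$ with $\<\a_f,\zeta'\>\geq B$, and it depends continuously on $p$.
\end{corollary}
\proof Theorem \ref{thm:chord}, Lemma \ref{le:taylor} and (\ref{eq:sff}) give $|\a_f(X,X)|\geq B(X,X)$ for all $X$. Let $W$ be the orthogonal sum of the normal space of $f$ at $p$ and a time-like line. By (\ref{eq:gauss}), the $W$-valued form $\beta=(\a_f,B)$ is flat. Since $\dim W=N-n+1\leq n$, Lemma \ref{le:flat}-$(ii)$ applies with $e=(0,-1)$. It yields $\Delta$ and $\ell=(\zeta,1)$ with the stated properties.

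If $\zeta'$ is a unit vector with $\<\a_f,\zeta'\>\geq B$, then evaluating on a nonzero vector of $\Delta$ gives $\<\zeta,\zeta'\>\geq1$, so $\zeta'=\zeta$. Continuity follows from this uniqueness and the compactness of the unit normal bundle.\qed

A round sphere of curvature $k>\max\{c,0\}$ is an ovaloid in $\Q_c^{n+1}$ with $B=\sqrt{k-c}\,\<\;,\;\>$. Passing to the universal cover, we obtain Liebmann's theorem in all dimensions.

\begin{corollary}\label{cor:liebmann}
Let $M^n$, $n\geq 2$, be complete with constant curvature $k>\max\{c,0\}$. Then every point of an isometric immersion $M^n\to\Q_c^{2n-1}$ is a weak umbilic, that is, the shape operator in some unit normal direction is $\sqrt{k-c}\,I$.
\end{corollary}

In Euclidean space, the chord inequality does not require strict convexity.

\begin{proposition}\label{prop:convex}
Let $M^n$, $n\geq2$, be the smooth boundary of a compact convex body $K\subset\R^{n+1}$. Then every isometric immersion $f\colon M^n\to\R^{2n-1}$ satisfies $|f(p)-f(q)|\leq|p-q|$ for all $p,q\in M^n$.
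\end{proposition}
\proof Now $B$ is only semi-definite. Applying Lemma \ref{le:otsuki} with $B+\epsilon\<\;,\;\>$ and letting $\epsilon\to0$, we still find at each point a unit vector $X$ with $|\a_f(X,X)|\leq B(X,X)$. Fix $q\in M^n$. For $t\geq0$ and $x\in M^n$, set
$$
z_t=q+t\nu(q),\qquad V(x)=f(x)-f(q),\qquad W(x)=x-z_t,
$$
and let $m(t)=\max(|V|^2-|W|^2)$. Evaluating at $q$ gives $m(t)\geq-t^2$. We claim that $m(t)=-t^2$ whenever $m(t)<0$.

Assume that $m(t)<0$. Take $\lambda>1$ so close to $1$ that $\lambda|V|<|W|$ on $M^n$, and let $p$ maximize $\lambda|V|^2-|W|^2$. At $p$ the tangent components of $\lambda V$ and $W$ have the same length. Hence $\lambda|V^\perp|<|h|$, where $h=\<W,\nu(p)\>$. The second derivative in the direction $X$ gives
$$
0\geq\lambda-1+\lambda\<V,\a_f(X,X)\>+hB(X,X)>(h-\lambda|V^\perp|)B(X,X).
$$
Therefore $h<0$, and so the segment from $z_t$ to $p$ meets $K$ only at $p$.

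The map $(x,r)\mapsto x+r\nu(x)$ is a diffeomorphism of the Riemannian product $M^n\times[0,\infty)$ onto the complement of the interior of $K$, and it does not decrease lengths. Thus the segment corresponds to a curve from $(q,t)$ to $(p,0)$ of length at most $|W(p)|$. Since $|V(p)|$ is at most the intrinsic distance from $p$ to $q$, we get $|V(p)|^2+t^2\leq|W(p)|^2$. It follows that $m(t)\leq(\lambda-1)\max|V|^2-t^2$, and letting $\lambda\to1$ proves the claim.

By the claim, $\{t>0:m(t)<0\}$ is both open and closed in $(0,\infty)$. It contains all large $t$. Hence $m(t)=-t^2$ for all $t>0$, and so $m(0)=0$.\qed

\section{The extension problem}

In this section we solve the problem stated in the introduction. We use Kirszbraun's theorem \cite{ki}: a $1$-Lipschitz map from a subset of a Euclidean space into a Euclidean space has a $1$-Lipschitz extension to the whole space.

\begin{theorem}\label{thm:ext}
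Let $M^n\subset\R^{n+1}$ be an ovaloid bounding the convex body $K$, and let $f\colon M^n\to\R^N$, $n<N\leq2n-1$, be an isometric immersion. Then there is a unique $C^1$ isometric immersion $\Phi\colon K\to\R^N$ with $\Phi|_{M^n}=f$. It is also the only $1$-Lipschitz extension of $f$ to $K$. Moreover, every point of $K$ lies in a convex polytope with vertices in $M^n$ on which $\Phi$ is affine.
\end{theorem}
\proof By Theorem \ref{thm:chord} and Kirszbraun's theorem, $f$ has a $1$-Lipschitz extension $\Phi\colon K\to\R^N$. For $p\in M^n$, define a linear isometric embedding $L_p\colon\R^{n+1}\to\R^N$ by
$$
L_p|_{T_pM}=df_p,\qquad L_p\,\nu(p)=-\zeta(p).
$$
It depends continuously on $p$ by Corollary \ref{cor:zeta}. We will show that these maps are the differentials of $\Phi$.

For $y\in\R^N$ and $z\in K$, consider the function
$$
\phi_{y,z}(x)=\tfrac12|f(x)-y|^2-\tfrac12|x-z|^2,\qquad x\in M^n,
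$$
and write $\phi_z=\phi_{\Phi(z),z}$, which is nonpositive. Let $p$ be a maximum point of $\phi_{y,z}$, and set $V=f(p)-y$ and $h=\<p-z,\nu(p)\>$. Then $h>0$ if $z\neq p$, and $df_p$ takes the tangent component of $p-z$ to that of $V$. Lemma \ref{le:touch}, with $a=\Psi(y)+\phi_{y,z}(p)w$ and $b=\Psi(z)$, gives at $p$
\begin{equation}\label{eq:eucl}
|V^\perp|^2-h^2=2\phi_{y,z}(p),\qquad\hess\phi_{y,z}=hB+\<\a_f,V^\perp\>,\qquad h\leq|V^\perp|.
\end{equation}

\begin{lemma}\label{le:contact}
Let $p\in M^n$ and $z\in K$ be distinct points with $|f(p)-\Phi(z)|=|p-z|$. Then $f(p)-\Phi(z)=L_p(p-z)$, and the gradient and the Hessian of $\phi_z$ vanish at $p$. If in addition $z\in M^n$, then $L_z=L_p$.
\end{lemma}
\proof The function $\phi_z$ attains its maximum $0$ at $p$. By (\ref{eq:eucl}), $\zeta'=-V^\perp/h$ is a unit vector with $\<\a_f,\zeta'\>\geq B$. Hence $\zeta'=\zeta(p)$ by Corollary \ref{cor:zeta}, which proves the first two assertions.

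Now let $z\in M^n$. The function $\frac12|f(x)-f(x')|^2-\frac12|x-x'|^2$ on $M^n\times M^n$ has a maximum at $(p,z)$. Its Hessian there is semi-definite, and both diagonal blocks vanish by what we have just shown. So the mixed block vanishes too, that is,
\begin{equation}\label{eq:mixed}
\<L_pX,L_zY\>=\<X,Y\>
\end{equation}
for $X\in T_pM$ and $Y\in T_zM$. Since $L_p(p-z)=f(p)-f(z)=L_z(p-z)$, equation (\ref{eq:mixed}) also holds when $X$ or $Y$ equals $p-z$. This vector is transversal to both tangent spaces. Thus (\ref{eq:mixed}) holds for all $X,Y\in\R^{n+1}$, and so $|L_pX-L_zX|^2=0$.\qed

For an interior point $z$ of $K$, let $S_z\subset M^n$ be the zero set of $\phi_z$. We will use the identity
\begin{equation}\label{eq:var}
\sum_it_i|y_i-y|^2=\Big|\sum_it_iy_i-y\Big|^2+\frac12\sum_{i,j}t_it_j|y_i-y_j|^2,
\end{equation}
which holds in any Euclidean space when $\sum_it_i=1$.

\begin{lemma}\label{le:hull}
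Let $z$ be an interior point of $K$. Then $\Phi(z)$ is determined by $f$, and $z=\sum_it_ip_i$ for some $p_1,\ldots,p_k\in S_z$ and $t_i>0$ with $\sum_it_i=1$. Moreover, $L_p$ is the same map for all $p\in S_z$.
\end{lemma}
\proof The function $m(y)=\max\phi_{y,z}$ is nonnegative by (\ref{eq:eucl}), and therefore $m(\Phi(z))=0$. It is strictly convex, being the sum of $|y|^2/2$ and a supremum of affine functions. Hence $\Phi(z)$ is its only minimum point, which proves the first assertion.

The point $\Phi(z)$ lies in the convex hull of the nonempty compact set $f(S_z)$. Otherwise there would be $v\in\R^N$ with $\<f-\Phi(z),v\>>0$ on $S_z$, and then $m(\Phi(z)+sv)<0$ for small $s>0$. Write $\Phi(z)=\sum_it_if(p_i)$, with $p_i\in S_z$, $t_i>0$ and $\sum_it_i=1$. Since $|f(p_i)-\Phi(z)|=|p_i-z|$, identity (\ref{eq:var}) gives
$$
\frac12\sum_{i,j}t_it_j|f(p_i)-f(p_j)|^2=\Big|\sum_it_ip_i-z\Big|^2+\frac12\sum_{i,j}t_it_j|p_i-p_j|^2.
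$$
By Theorem \ref{thm:chord}, we conclude that $z=\sum_it_ip_i$ and that the two double sums are equal.

For any $p\in S_z$, another application of (\ref{eq:var}) now gives
$$
\sum_it_i|f(p_i)-f(p)|^2=\sum_it_i|p_i-p|^2.
$$
By Theorem \ref{thm:chord} these sums agree term by term. Hence $L_p=L_{p_1}$ by Lemma~\ref{le:contact}.\qed

We denote by $L_z$ the common value of $L_p$ for $p\in S_z$.

\begin{lemma}\label{le:diff}
The map $\Phi$ is differentiable at every interior point $z$ of $K$, and $d\Phi_z=L_z$.
\end{lemma}
\proof Let $p_i$ and $t_i$ be as in Lemma \ref{le:hull}, and write $L=L_z$. For small $v\in\R^{n+1}$, set $\bar v=\Phi(z+v)-\Phi(z)$ and $r=v-L^*\bar v$. Then $|\bar v|\leq|v|$. Expanding the inequality $\phi_{z+v}\leq0$, we get
\begin{equation}\label{eq:diff}
\<x-z,v\>-\<f(x)-\Phi(z),\bar v\>\leq\tfrac12|v|^2-\phi_z(x)\quad\mbox{for all }x\in M^n.
\end{equation}
For $x=p_i$ this reads $\<p_i-z,r\>\leq|v|^2/2$, by Lemma \ref{le:contact}. Since $\sum_it_i(p_i-z)=0$, it follows that $|\<p_1-z,r\>|=O(|v|^2)$.

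Next take $x=\exp_{p_1}sX$, where $X$ is a unit tangent vector and $s>0$. By Lemma \ref{le:contact} we have $\phi_z(x)=O(s^3)$, and
$$
x-z=p_1-z+sX+O(s^2),\qquad f(x)-\Phi(z)=L(p_1-z+sX)+O(s^2).
$$
So (\ref{eq:diff}) gives $s\<X,r\>\leq C(s^3+s^2|v|+|v|^2)$, with $C$ independent of $s$, $X$ and $v$. Choosing $s=|v|^{2/3}$ and using both $X$ and $-X$, we find that $|\<X,r\>|=O(|v|^{4/3})$. As $p_1-z$ is transversal to $T_{p_1}M$, we conclude that $|r|=O(|v|^{4/3})$. Finally,
$$
|\bar v-Lv|^2\leq2|v|^2-2\<L^*\bar v,v\>=2\<r,v\>=o(|v|^2),
$$
as required.\qed

We now show that $z\mapsto L_z$ is continuous on $K$. Since it is continuous on $M^n$, it suffices to consider interior points $z_j$ converging to some $z\in K$.

Suppose first that $z$ is interior, and choose $q_j\in S_{z_j}$. Every limit point of $(q_j)$ lies in $S_z$, so $L_{z_j}=L_{q_j}\to L_z$. Suppose next that $z\in M^n$. Since $z_j$ lies in the convex hull of $S_{z_j}$, we can choose $q_j\in S_{z_j}$ with
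$$
0\leq\<z-q_j,\nu(z)\>\leq\<z-z_j,\nu(z)\>.
$$
Strict convexity gives $q_j\to z$, and again $L_{z_j}\to L_z$.

Thus $\Phi$ is a $C^1$ isometric immersion of $K$, up to the boundary. Every $C^1$ isometric immersion of the convex set $K$ is $1$-Lipschitz, so both uniqueness assertions follow from Lemma \ref{le:hull}.

It remains to prove the last assertion, which is trivial for points of $M^n$. Let $z$ and $p_i$ be as in Lemma \ref{le:hull}, so that $|f(p_i)-f(p_j)|=|p_i-p_j|$. For any convex combination $x=\sum_is_ip_i$ we have $\sum_is_i|f(p_i)-\Phi(x)|^2\leq\sum_is_i|p_i-x|^2$. By (\ref{eq:var}), this forces $\Phi(x)=\sum_is_if(p_i)$.\qed

For $N=n+1$ the map $\Phi$ is a rigid motion, so the case $n=2$ of Theorem \ref{thm:ext} is the theorem of Cohn-Vossen. In general, the immersion can always be unbent.

\begin{corollary}\label{cor:homotopy}
Every isometric immersion of an ovaloid $M^n\subset\R^{n+1}$ into $\R^{2n-1}$ is joined to a congruent copy of the inclusion by a path of $C^1$ isometric immersions that is continuous in the $C^1$ topology.
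\end{corollary}
\proof We may assume that $0$ is an interior point of $K$ and that $\Phi(0)=0$. Take $f_s(x)=\Phi(sx)/s$ for $0<s\leq1$, and $f_0=d\Phi_0|_{M^n}$.\qed

\section{Examples}

We now show that the preceding results are global in nature and that the bound $N\leq2n-1$ is optimal. By Corollary \ref{cor:zeta}, an isometric immersion of a round $n$-sphere of radius $R$ into $\R^{2n-1}$ satisfies $|\a_f(X,X)|\geq1/R$ for all unit vectors $X$. By Lemma \ref{le:taylor}, an immersion that violates this inequality stretches some chord, and so it has no $1$-Lipschitz extension to the ball. Part $(i)$ below is known; the construction is of Peterson's type (cf.\ \cite{di}).

\begin{proposition}\label{prop:sharp}
For every $n\geq2$ there exist:
\begin{itemize}
\item[{\em (i)}] an isometric immersion $\xi$ of an open subset of $\Sf^n$ into $\R^{2n-1}$ with $|\a_\xi(X,X)|<1$ for some unit vector $X$;
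\item[{\em (ii)}] an isometric immersion $f\colon\Sf^n\to\R^{2n}$ with $|\a_f(X,X)|<1$ for some unit vector $X$.
\end{itemize}
\end{proposition}
\proof $(i)$ Choose $1<a_1<\cdots<a_{n-1}$, and let $\xi_1$ map an arc of $\Sf^1$ isometrically into the circle of radius $a_1$ about the origin of $\R^2$. Let $2\leq k\leq n$, and suppose that $\xi_{k-1}$ is an isometric immersion of an open subset of $\Sf^{k-1}$ into $\R^{2k-2}$ with $|\xi_{k-1}|=a_{k-1}$. If $\delta$ is a curve with $|\delta'(t)|^2=1-a_{k-1}^2\sin^2t$, then
$$
\xi_k(x,t)=(\cos t\;\xi_{k-1}(x),\,\delta(t))
$$
induces the metric $dt^2+\cos^2t\,\<\;,\;\>_{\Sf^{k-1}}$ of $\Sf^k$. For $k<n$ we take $\delta=r(\cos\theta,\sin\theta)$, where
$$
r^2=a_k^2-a_{k-1}^2\cos^2t,\qquad r^2\theta'^2=1-a_{k-1}^2\sin^2t-r'^2.
$$
This is possible near $t=0$ because $r(0)>0$ and $r'(0)=0$, and it gives $|\xi_k|=a_k$. For $k=n$ we take $\delta$ real valued. Then $\xi=\xi_n$ takes values in $\R^{2n-1}$. It maps the geodesic along which all the variables $t$ vanish into a circle of radius $a_1>1$.

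$(ii)$ We may assume that the vector $X$ in $(i)$ is tangent at the pole $o=(0,1)\in\Sf^n\subset\R^n\times\R$. For $0<\epsilon<1$, let $\Sigma=\{(x,z)\in\R^n\times\R:|x|^2+z^2=\epsilon^2\}$. Define $j\colon\Sigma\to\Sf^n\times\R$ by
$$
j(x,z)=\Big(\big(x,\sqrt{1-\epsilon^2+z^2}\,\big),\,g(z)\Big),\qquad g'(z)=\sqrt{\frac{1-\epsilon^2}{1-\epsilon^2+z^2}}.
$$
The last two coordinates describe a unit speed curve in the variable $z$, so $j$ is isometric. For small $\epsilon$, the first component of $j$ takes values in the domain of $\xi$. Hence $f=(\xi\times\mathrm{id})\circ j$ is an isometric immersion of $\Sigma$ into $\R^{2n}$.

At the point $(0,\epsilon)$ the hypersurface $j$ is tangent to $T_o\Sf^n$, and it is umbilical with principal curvature $\pm g'(\epsilon)/\epsilon$. Therefore
$$
|\a_f(X,X)|^2=\frac{1-\epsilon^2}{\epsilon^2}+|\a_\xi(X,X)|^2<\frac1{\epsilon^2}.
$$
Rescaling by $1/\epsilon$ completes the proof.\qed

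\section{Conformal immersions of Kleinian manifolds}

A normal vector $\eta$ of an immersion $f$ is a {\em principal normal of multiplicity $k$\/} if the vectors $X$ such that $\a_f(X,Y)=\<X,Y\>\eta$ for all $Y$ form a subspace of dimension $k\geq 1$. Moore \cite{mo2} proved that a conformally flat submanifold $M^n\subset\R^N$ with $N\leq2n-3$ has at each point a principal normal of multiplicity at least $2n-N$. For $N=2n-2$ this is no longer a consequence of the Gauss equation. We show that it still holds for a large class of compact manifolds.

A conformally flat manifold is {\em Kleinian\/} if it is conformally equivalent to $\Omega/\Gamma$, where $\Omega\subset\Sf^n$ is a domain and $\Gamma$ is a group of M\"obius transformations acting freely and properly discontinuously on $\Omega$. This class contains all space forms and all Schottky manifolds. By a theorem of Schoen and Yau \cite{sy}, it also contains the compact conformally flat manifolds of positive scalar curvature.

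\begin{theorem}\label{thm:conf}
Let $M^n=\Omega/\Gamma$, $n\geq3$, be a compact Kleinian manifold, and let $f\colon M^n\to\R^N$, $N\leq2n-2$, be a conformal immersion. Regard $f$ as a map on $\Omega\subset\Sf^n\subset\R^{n+1}$, with conformal factor $\va$ with respect to the round metric. Then
\begin{equation}\label{eq:conf}
|f(p)-f(q)|^2\leq\va(p)\va(q)\,|p-q|^2\quad\mbox{for all }p,q\in\Omega,
\end{equation}
and at every point $f$ has a principal normal of multiplicity at least $2n-N\geq2$.
\end{theorem}
\proof The maps $F=\va^{-1}\Psi\circ f$ and $G(x)=(1,x)$ are isometric immersions of $\Omega$ into light cones. Fix $q\in\Omega$, and define on $\Omega\setminus\{q\}$
$$
u(x)=\frac{\<F(x),F(q)\>}{\<G(x),G(q)\>}=\frac{|f(x)-f(q)|^2}{\va(x)\va(q)|x-q|^2}.
$$
By Lemma \ref{le:taylor}, $u(x)\to1$ as $x\to q$.

We claim that $u(x)\to0$ as $x\to\partial\Omega$. Since $f$ is bounded, it suffices to show that $\va(x)\to\infty$. Let $x_j\to\partial\Omega$. After passing to a subsequence, we can write $x_j=\gamma_jy_j$, where the $y_j$ lie in a compact subset of $\Omega$ and the $\gamma_j\in\Gamma$ are distinct. Let $\Gamma$ act linearly on $\Les^{n+2}$, and set $e_0=(1,0)$. Since $f$ is $\Gamma$-invariant,
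$$
\va(x_j)=\va(y_j)/|\gamma_j'(y_j)|=-\va(y_j)\<G(y_j),\gamma_j^{-1}e_0\>.
$$
The vectors $\gamma_j^{-1}e_0$ tend to infinity. Their directions accumulate only at the limit set of $\Gamma$, which is disjoint from $\Omega$. Hence $\va(x_j)\to\infty$, and the claim follows.

Now set $\mu=-1/\<G,G(q)\>$. The map $\mu G$ takes values in the section $\{\<\,\cdot\,,-G(q)\>=1\}$ of the light cone, which is a model of $\R^n$. It identifies $\Omega\setminus\{q\}$ with an open subset $\Omega_q$ of $\R^n$. The map $\hat F=\mu F$ is isometric for the flat metric of $\Omega_q$, and $u=-\<\hat F,F(q)\>$.

By the Gauss equation, $\beta=\a_{\hat F}$ is flat. It takes values in a Lorentzian space of dimension $N-n+2\leq n$. Moreover,
\begin{equation}\label{eq:pos}
\<\beta(X,Y),\hat F\>=-\<X,Y\>,
\end{equation}
so $\<\beta,e\>$ is positive definite for time-like normal vectors $e$ whose direction is close to that of $-\hat F$. By Lemma \ref{le:flat}-$(i)$, at each point there is $X\neq0$ such that $\beta(X,X)$ is time-like or light-like. This vector is future-pointing by (\ref{eq:pos}), and therefore
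$$
\hess u(X,X)=-\<\beta(X,X),F(q)\>\geq0.
$$
Thus the Hessian of $u$ is nowhere negative definite.

Suppose that $1<s<\sup u$. By the behavior of $u$ at $q$ and at $\partial\Omega$, the set $\{u\geq s\}$ is a compact subset of $\Omega_q\subset\R^n$. For small $\epsilon>0$, the maximum of $u+\epsilon|x|^2$ on this set is attained at a point where $u>s$. There the Hessian of $u$ is negative definite, a contradiction. Hence $u\leq1$, which is (\ref{eq:conf}).

The quotient $\<F(x),F(y)\>/\<G(x),G(y)\>$ does not change when $F$ and $G$ are both multiplied by $\mu$. So (\ref{eq:conf}) says that $-\<\hat F(x),\hat F(y)\>\leq|x-y|^2/2$ in the flat coordinates of $\Omega_q$. By Lemma \ref{le:taylor}, we have $\<\beta(X,X),\beta(X,X)\>\geq0$ for all $X$.

Lemma \ref{le:flat}-$(ii)$ now gives a light-like vector $\ell$ and a subspace $\Delta$ of dimension at least $2n-N$ such that $\beta(X,Y)\in\R\ell$ for $X\in\Delta$ and all $Y$. In view of (\ref{eq:pos}), we can scale $\ell$ so that $\beta(X,Y)=\<X,Y\>\ell$ for these $X$ and $Y$. Taking components in $d\Psi(T_f^\perp M)$, we obtain the required principal normal at every point other than $q$. Since $q$ is arbitrary, the proof is complete.\qed

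\begin{remarks}{\em $(a)$ The bound $N\leq2n-2$ is optimal for the existence of a multiple principal normal. The Clifford torus $T^n\subset\Sf^{2n-1}$ is flat, hence Kleinian, and its stereographic image in $\R^{2n-1}$ has $n$ distinct principal normals of multiplicity one.\vspace{1ex}

\noindent $(b)$ The Kleinian assumption ensures that the denominator of $u$ vanishes only at $q$. Our argument does not cover compact conformally flat manifolds that are not Kleinian.}
\end{remarks}

\end{document}
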